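\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{abra}{Abrahamse's Theorem}
\newtheorem*{zlz}{Zhu-Lu-Zu's Theorem}
\newtheorem*{ghr}{Gu-Hendricks-Rutherford's Theorem}
\newtheorem*{dss}{Douglas-Shapiro-Shields factorization}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hyponormal block Toeplitz operators]{How far is a hyponormal block Toeplitz operator from being normal or analytic?}
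\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a matrix function of bounded type. Zhu, Lu and Zu proved that if $T_\Phi$ and $T_\Phi^2$ are hyponormal and the inner part of the Douglas-Shapiro-Shields factorization of $\Phi$ is scalar, then $T_\Phi$ is normal or analytic. We remove the assumption on the inner part and replace the square by any one polynomial of degree at least two. Then $T_\Phi$ is the direct sum of a normal operator and an analytic Toeplitz operator, up to a correction carried by a model space. For rational symbols the correction is finite dimensional. If the inner part has a nonconstant scalar factor, then $T_\Phi$ is normal. The correction cannot be omitted, even for subnormal operators. We also construct, for every $k$, a rational $2\times2$ symbol whose Toeplitz operator is $k$-hyponormal but not $(k+1)$-hyponormal.
\end{abstract}

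\maketitle

\section{Introduction}

Normal operators and analytic Toeplitz operators are the two evident sources of subnormal Toeplitz operators. Halmos's Problem 5 \cite{Ha} asked whether they are the only ones. Cowen and Long \cite{CoL} showed that they are not. The answer is nevertheless affirmative for symbols of \emph{bounded type}, that is, for quotients of two $H^\infty$ functions \cite{Ab}.

\begin{abra}
Let $\varphi\in L^\infty$, with $\varphi$ or $\overline\varphi$ of bounded type. If $T_\varphi$ is hyponormal and leaves $\ker[T_\varphi^*,T_\varphi]$ invariant, then $T_\varphi$ is normal or analytic.
\end{abra}

We study the corresponding problem for matrix symbols, and begin with some notation. Write $\cH=H^2(\C^n)$, let $P$ be the projection of $L^2(\C^n)$ onto $\cH$, and put $P_-=I-P$. For $\Phi\in L^\infty(\M_n)$, the block Toeplitz operator is $T_\Phi f=P(\Phi f)$, $f\in\cH$. It is \emph{analytic} if $\Phi\in H^\infty(\M_n)$. A matrix function is of bounded type, or rational, if all its entries are. An operator $T$ is \emph{hyponormal} if $[T^*,T]=T^*T-TT^*\ge0$, and \emph{$k$-hyponormal} if
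\begin{equation}\label{BH}
\sum_{i,j=0}^k\langle T^if_j,T^jf_i\rangle\ge0\qquad\text{for all }f_0,\dots,f_k.
\end{equation}
Subnormal operators are $k$-hyponormal for every $k$. If $T$ is $2$-hyponormal, then $T$ and $T^2$ are hyponormal.

A symbol of bounded type has a Douglas-Shapiro-Shields factorization $\Phi=\Phi_1\Omega^*$, recalled in Section 2. Matrix versions of Abrahamse's Theorem were obtained under conditions on its inner part $\Omega$ in \cite{CHL12b,CHKL,CHL19,ACHLP}; see \cite{BP} for operator-valued symbols. The condition in \cite[Chapter 7]{CHL19} is that $\Omega$ have a nonconstant scalar inner factor. Such a symbol is said to have a \emph{tensored-scalar singularity}.

A second line of work replaces the invariance of the kernel by the hyponormality of the square. It began with scalar symbols \cite{CL01,CL03} and continued with rational matrix symbols \cite{CHL12}. The following result \cite{ZLZ} solved Problem 10.6 of \cite{CHL19}.

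\begin{zlz}
Let $\Phi$ and $\Phi^*$ be of bounded type, and suppose that $\Omega=\theta I_n$ for a scalar inner function $\theta$. If $T_\Phi$ and $T_\Phi^2$ are hyponormal, then $T_\Phi$ is normal or analytic.
\end{zlz}

Without a condition on $\Omega$ this conclusion fails, as $\Phi=\operatorname{diag}(z+\bar z,z)$ shows. The natural guess is then that $T_\Phi$ is a direct sum of a normal and an analytic operator (cf.\ \cite[Section 6]{CHL12}). We show that this guess is false, and that it becomes true after a correction carried by a model space. Both lines of work are covered by the following hypothesis.

\medskip
\noindent\textbf{(H)} $T$ is hyponormal, and at least one of the following holds:
\begin{description}
\item[(H1)] $q(T)$ is hyponormal for some polynomial $q$ of degree at least $2$;
\item[(H2)] $\ker[T^*,T]$ is invariant for $T$.
\end{description}

\begin{theorem}\label{T1}
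Let $\Phi\in L^\infty(\M_n)$ be of bounded type, and suppose that $T_\Phi$ satisfies {\rm(H)}. Then there are a reducing subspace $\cR$ of $T_\Phi$, an inner function $\Theta\in H^\infty(\M_{n\times r})$ with $0\le r\le n$, and a scalar inner function $\theta$ such that:
\begin{description}
\item[(a)] $N=T_\Phi|_{\cR}$ is normal, and its spectrum lies on a real algebraic curve of degree at most $n$;
\item[(b)] $\Theta H^2(\C^r)\perp\cR$, and $\Phi\Theta=\Theta\Psi$ for a normal-valued $\Psi\in H^\infty(\M_r)$;
\item[(c)] $\theta\cH\subset\cR\oplus\Theta H^2(\C^r)$.
\end{description}
Thus $T_\Phi$ is unitarily equivalent to
\begin{equation}\label{form}
N\oplus\begin{pmatrix}T_\Psi&*\\0&*\end{pmatrix},
\end{equation}
where the last diagonal entry acts on a subspace $\mathcal X$ of the model space $\cH\ominus\theta\cH$. If $\Phi$ is rational, then $\Theta$, $\Psi$ and $\theta$ can be chosen rational, and $\dim\mathcal X<\infty$.
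\end{theorem}

Nothing is assumed here about $\Omega$ or about $\Phi^*$. For rational symbols we deduce that the normality of $T_\Phi$ can be read off from $\det(xI-\Phi)$; see Corollary \ref{rat}. The proof also gives the following.

\begin{theorem}\label{T2}
Let $\Phi\in L^\infty(\M_n)$ be of bounded type, and suppose that $\Omega$ has a nonconstant scalar inner factor. If $T_\Phi$ satisfies {\rm(H)}, then $T_\Phi$ is normal.
\end{theorem}

Zhu-Lu-Zu's Theorem is the case $\Omega=\theta I_n$, $q(x)=x^2$, since a constant $\theta$ means that $\Phi$ is analytic. Under (H2), Theorem \ref{T2} recovers the theorem of \cite[Chapter 7]{CHL19}.

Our last theorem rules out three natural strengthenings of these results.

\begin{theorem}\label{T3}
\leavevmode
\begin{description}
\item[(a)] For $\Phi=\frac1{\sqrt2}\left(\begin{smallmatrix}1&\bar z\\-z^2&z\end{smallmatrix}\right)$, the operator $T_\Phi$ is subnormal. It is not unitarily equivalent to the direct sum of a normal operator and an analytic block Toeplitz operator.
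\item[(b)] For every $k\ge1$ there is a rational $\Phi\in L^\infty(\M_2)$ such that $T_\Phi$ is $k$-hyponormal but not $(k+1)$-hyponormal.
\item[(c)] There is a unitary-valued $\Phi\in L^\infty(\M_3)$ of bounded type with $\Phi^3=I$ such that $T_\Phi$ and $T_\Phi^2$ are hyponormal but $T_\Phi$ is not normal.
\end{description}
\end{theorem}

By (a), the space $\mathcal X$ cannot be omitted. By (b), the equivalence of $2$-hyponormality and subnormality proved in \cite{ZLZ} does not survive the removal of the condition on $\Omega$. Part (b) also answers negatively the block version of the question of Curto and Lee \cite{CL03}, whether $2$-hyponormal Toeplitz operators are subnormal. It says nothing about the scalar question. By (c), for a non-rational symbol both $N$ and $T_\Psi$ can be normal while $T_\Phi$ is not.

We borrow two devices from \cite{CL01,CHL12,ZLZ}. One is to test a positive commutator on vectors where its quadratic form vanishes. The other is the case of equality in Cowen's criterion. The main new step is to attach to $T_\Phi$ a polynomial $p(x,y)$ with constant coefficients, whose kernel and range on the symbol separate the normal part from the analytic part. It is the determinant of a linear pencil, like the discriminant curves of Liv\v sic \cite{LKMV} and those used for subnormal operators of finite type \cite{Ya}.

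Section 2 collects preliminaries and splits the symbol according to the factors of its characteristic polynomial. Section 3 studies the kernel of the self-commutator and constructs $p$. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5.

\section{Preliminaries}

\subsection{Hankel operators and hyponormality}
For $\Phi\in L^\infty(\M_n)$ we use the Hankel operators
\[
Af=P_-(\Phi f),\qquad Bf=P_-(\Phi^*f)\qquad(f\in\cH),
\]
and write $\widetilde\Phi(z)=\Phi(\bar z)^*$. We need two results from \cite{GHR}. The first is contained in Theorem 2.2 and Corollary 2.5 there. The second, Theorem 3.3 there, extends Cowen's criterion \cite{Co}.

\begin{dss}
If $\Phi$ is of bounded type, then $\ker A=\Omega\cH$ for a square inner function $\Omega$, and $\Phi=\Phi_1\Omega^*$ with $\Phi_1\in H^\infty(\M_n)$. The functions $\Phi_1$ and $\Omega$ are right coprime, that is, $\widetilde\Phi_1\cH+\widetilde\Omega\cH$ is dense in $\cH$.
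\end{dss}

\begin{ghr}
$T_\Phi$ is hyponormal if and only if $\Phi(z)$ is normal a.e.\ and there is $K\in H^\infty(\M_n)$ with $\|K\|_\infty\le1$ such that $G:=\Phi-K\Phi^*\in H^\infty(\M_n)$.
\end{ghr}

In Sections 2--4, $\Phi$ is of bounded type, $T=T_\Phi$ is hyponormal, and $K,G$ are fixed as above. Put
\[
C=[T^*,T]=B^*B-A^*A,\qquad \cD=\ker C.
\]
We have $Af=P_-(KBf)$, so $\ker B\subset\ker A\cap\cD$. For $f\in\cD$, equality holds throughout $\|Af\|\le\|KBf\|\le\|Bf\|$. Hence $Af=KBf$ and $K^*KBf=Bf$, so
\begin{equation}\label{eq}
Bf=K^*Af\quad\text{a.e.}\qquad(f\in\cD).
\end{equation}

Let $E$ be a measurable function whose values are orthogonal projections of $\C^n$. We call a closed shift-invariant subspace $\cZ\subset\cH$ \emph{full in $E$} if $\omega E\cH\subset\cZ\subset EL^2(\C^n)$ for some scalar inner function $\omega$. By the Beurling-Lax-Halmos Theorem, we then have $\cZ=\Theta H^2(\C^r)$ with $\Theta$ inner and $\Theta\Theta^*=E$. If moreover $F\in L^\infty(\M_n)$ and $F\cZ\subset\cZ$, then
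\begin{equation}\label{BLH}
\Theta^*F\Theta\in H^\infty(\M_r),\qquad F\Theta=\Theta(\Theta^*F\Theta).
\end{equation}

\subsection{The factors of the characteristic polynomial}
Let $\cN$ be the field of quotients of $H^\infty$. It contains $H^2$, and its nonzero elements are meromorphic in the disk $\mathbb D$ and nonzero a.e.\ on the circle. Let $\F$ be $\cN$ or, if $\Phi$ is rational, the field $\C(z)$. By Smirnov's theorem \cite{Du}, every essentially bounded element of $\F$ is carried into $H^\infty$ by multiplication by some inner function in $\F$.

Factor $\det(xI-\Phi)=\prod_m m(x)^{e_m}$ into powers of distinct monic irreducible polynomials $m\in\F[x]$. The matrix $\prod_m m(\Phi)$ is nilpotent and normal a.e., so it is zero. The Chinese remainder theorem therefore gives nonzero idempotents $E_m\in\F[\Phi]$ with
\[
\sum_mE_m=I,\qquad E_mE_{m'}=0\quad(m\ne m'),\qquad m(\Phi)E_m=0.
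\]
Each $E_m$ is normal a.e. Hence its values are orthogonal projections, which commute with $\Phi$ and $\Phi^*$. The algebra $\F[\Phi]E_m\cong\F[x]/(m)$ is a field.

\begin{definition}
The factor $m$ is \emph{tame} if $\Phi^*E_m\in\F[\Phi]E_m$.
\end{definition}

\begin{lemma}\label{tame}
If $\F=\C(z)$, then every factor is tame. If $\F=\cN$ and $m$ is not tame, then $\Phi E_m=GE_m$, and $E_mf=0$ for all $f\in\cD$.
\end{lemma}

\begin{proof}
Write $E=E_m$ and $\delta=\deg m$. We first show that $m$ is tame if there is a nonzero column $v=Ev\in\F^n$ with $\Phi^*v\in\F^n$. By normality and Lagrange interpolation, for a.e.\ $z$ there are numbers $c_j(z)$ with
\[
\Phi(z)^*E(z)=\sum_{j<\delta}c_j(z)\Phi(z)^jE(z).
\]
Since $m$ is irreducible, $v,\Phi v,\dots,\Phi^{\delta-1}v$ are independent over $\F$. So some $\delta\times\delta$ minor of these columns is nonzero a.e. Cramer's rule, applied to $\Phi^*v=\sum c_j\Phi^jv$, gives $c_j\in\F$, as required. The same argument applies to a nonzero row $w=wE$ with $w$ and $w\Phi^*$ over $\F$.

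If $\F=\C(z)$, any nonzero column of $E$ can serve as $v$. Now let $\F=\cN$ and let $m$ not be tame. Both $KE$ and $KE\Phi^*=(\Phi-G)E$ have entries in $\cN$. Hence $KE=0$, and so $\Phi E=GE$. For $f\in\cD$, \eqref{eq} gives $EBf=(KE)^*Af=0$. Thus $\Phi^*Ef=ET^*f\in\cN^n$, which forces $Ef=0$.
\end{proof}

The next lemma is a variant of Fatou's lemma on rational power series.

\begin{lemma}\label{int}
Let $F$ be a nonzero essentially bounded element of $\F[\Phi]E_m$. Suppose that for each $k\ge0$ the function $\Phi^kF$ leaves invariant some subspace that is full in $E_m$. Then $m\in H^\infty[x]$.
\end{lemma}

\begin{proof}
By \eqref{BLH}, $\tr(\Phi^kF)$ belongs to $H^\infty$, and its norm is at most $n\|F\|_\infty\|\Phi\|_\infty^k$. Write $F=s(\Phi)E_m$ with $s\in\F[x]$ prime to $m$. Then
\[
\tr(\Phi^kF)=e_m\sum_{m(\lambda)=0}s(\lambda)\lambda^k .
\]
The right side is a polynomial in the coefficients of $s$ and $m$. So the identity can be evaluated at each $z\in\mathbb D$ where these coefficients are finite and the resultant of $s$ and $m$ is nonzero. This excludes only a discrete set.

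At such a point, $s(z,\lambda)\ne0$ for every root $\lambda$ of $m(z,\cdot)$. The bound on the traces shows that $\sum_\lambda s(z,\lambda)/(x-\lambda)$ has no pole in $|x|>\|\Phi\|_\infty$. Hence every root satisfies $|\lambda|\le\|\Phi\|_\infty$. The coefficients of $m$ are thus meromorphic and bounded off a discrete set, so they belong to $H^\infty$.
\end{proof}

Conversely, if $m\in H^\infty[x]$, division by the monic polynomial $m$ gives
\begin{equation}\label{div}
\Phi^kE_m=\sum_{j<n}c_{kj}\Phi^jE_m,\qquad c_{kj}\in H^\infty\quad(k\ge0).
\end{equation}

\section{The kernel of the self-commutator}

In Sections 3 and 4, $T$ satisfies (H). Put $d=\deg q-1$ if (H1) holds, and $d=1$ otherwise.

\subsection{Two lemmas on hyponormal operators}
This subsection does not use that $T$ is a Toeplitz operator. For a vector $f$ and a polynomial $s=\sum s_{ij}x^iy^j$, write
\[
f_{ij}=T^iT^{*j}f,\qquad s(T,T^*)f=\sum s_{ij}f_{ij},
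\]
and let
\[
\cD_a=\{f: f_{ij}\in\cD\text{ for }0\le i,j\le a\}.
\]
Since $[T^*,T^i]=\sum_{l<i}T^{i-1-l}CT^l$, we have
\begin{equation}\label{comm}
T^*f_{ij}=f_{i,j+1}\qquad\text{whenever } f_{lj}\in\cD\text{ for all }l<i.
\end{equation}
Consequently, if $f\in\cD_a$, $\deg_xs\le a$ and $j+\deg_ys\le a+1$, then
\begin{equation}\label{mult}
T^iT^{*j}s(T,T^*)f=(x^iy^js)(T,T^*)f\qquad(i\ge0).
\end{equation}

\begin{lemma}\label{square}
Suppose that $f_{ij}\in\cD$ for all $0\le i,j\le a$ with $\min(i,j)<d$. Then $f\in\cD_a$.
\end{lemma}

\begin{proof}
We first claim that $g_{dd}\in\cD$ whenever $g_{ij}\in\cD$ for all other pairs $0\le i,j\le d$. Under (H2), with $d=1$, this is clear, because $g_{11}=Tg_{01}$. Under (H1), we may take $q$ monic. The identity
\[
[T^{*k},T^l]=\sum_{i<l,\ j<k}T^{*(k-1-j)}T^{l-1-i}\,C\,T^iT^{*j}
\]
shows that $[q(T)^*,q(T)]g=Cg_{dd}$. Therefore
\[
\langle[q(T)^*,q(T)]g,g\rangle=\langle g_{dd},Cg\rangle=0 .
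\]
Since the commutator is positive, it annihilates $g$. So $Cg_{dd}=0$, which proves the claim.

Now use induction on $i+j$. Let $d\le i,j\le a$ and put $g=f_{i-d,j-d}$. By \eqref{comm} and the induction hypothesis, $g_{kl}=f_{i-d+k,j-d+l}$ for $0\le k,l\le d$, and all of these vectors except possibly $g_{dd}$ lie in $\cD$. The claim gives $f_{ij}=g_{dd}\in\cD$.
\end{proof}

\begin{lemma}\label{normal}
Let $p(x,y)$ be a polynomial of total degree $n$ in which $y^n$ has a nonzero coefficient, and put $p^\#(x,y)=\overline{p(\bar y,\bar x)}$. Suppose that $f\in\cD_{n+d}$ and
\[
p(T,T^*)f=p^\#(T,T^*)f=0.
\]
Then the closed span of the vectors $f_{ij}$ reduces $T$, lies in $\cD$, and is annihilated by $p(T,T^*)$.
\end{lemma}

\begin{proof}
Suppose that $f\in\cD_a$ with $a\ge n+d$, and let $i<d$. By \eqref{mult},
\[
(x^iy^{a+1-n}p)(T,T^*)f=0.
\]
This polynomial contains $x^iy^{a+1}$, and its other monomials have degree at most $a$ in each variable. Hence $f_{i,a+1}\in\cD$. In the same way, the polynomial $x^{a+1-n}y^jp^\#$ shows that $f_{a+1,j}\in\cD$ for $j<d$. Lemma \ref{square} now gives $f\in\cD_{a+1}$.

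By induction, every $f_{ij}$ lies in $\cD$. By \eqref{comm}, their span is invariant for $T$ and $T^*$, and these operators commute on it. Finally, $p(T,T^*)f_{ij}=T^iT^{*j}p(T,T^*)f=0$.
\end{proof}

\subsection{A linear pencil}
For $M\ge0$, consider the closed shift-invariant subspace
\[
\cL_M=\{f\in\cH:\Phi^{*j}f\in\cH\text{ for }0\le j\le M\}.
\]

\begin{lemma}\label{deep}
If $f\in\cL_M$ and $i+j\le M$, then $f_{ij}=\Phi^i\Phi^{*j}f\in\cL_{M-i-j}$. Moreover, $\cL_{a+d}\subset\cD_a$ for all $a\ge0$.
\end{lemma}

\begin{proof}
Let $f\in\cL_M$ with $M\ge1$. Clearly $\Phi^*f\in\cL_{M-1}$. For $j<M$ we have $\Phi^{*j}f\in\ker B\subset\ker A$, so $\Phi^{*j}\Phi f\in\cH$. Thus $\Phi f\in\cL_{M-1}$ as well, and the first assertion follows by induction.

If $f\in\cL_{a+d}$, $i,j\le a$ and $\min(i,j)<d$, then $i+j<a+d$. So $f_{ij}\in\cL_1=\ker B\subset\cD$, and Lemma \ref{square} applies.
\end{proof}

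For $f\in\cH$, let $\alpha(f)\in\C^n$ be the coefficient of $\bar z$ in $\Phi f$.

\begin{lemma}\label{pencil}
If $f\in\cD$ and $Tf\in\cD$, then
\[
K(0)^*\alpha(Tf)-\alpha(T^*f)+G(0)^*\alpha(f)=0.
\]
\end{lemma}

\begin{proof}
Apply $P_-$ to the identity $\Phi^*(Tf+Af)=\Phi(T^*f+Bf)$. By \eqref{eq},
\[
BTf-AT^*f=P_-(\Phi Bf-\Phi^*Af)=P_-\big((\Phi K^*-\Phi^*)Af\big)=-G^*Af.
\]
Also by \eqref{eq}, $BTf=K^*ATf$. Since $K^*$ and $G^*$ are co-analytic, comparing the coefficients of $\bar z$ proves the lemma.
\end{proof}

We now define
\[
L(x,y)=xK(0)^*-yI+G(0)^*,\qquad p=\det L,\qquad \Pi=p(\Phi,\Phi^*).
\]
The polynomial $p$ has total degree $n$, and the coefficient of $y^n$ is $(-1)^n$. The point of the next proposition is that the loss in the index does not depend on $k$.

\begin{proposition}\label{key}
For every $k\ge0$, $\ \Phi^k\,\Pi\,\cL_{k+n+d}\subset\cL_{k+1}$.
\end{proposition}

\begin{proof}
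Put $a=k+n$ and let $f\in\cL_{a+d}\subset\cD_a$. For a matrix polynomial $Q=\sum Q_{ij}x^iy^j$, define
\[
\ell(Q)=\sum Q_{ij}\,\alpha(f_{ij})\in\C^n.
\]
Lemma \ref{pencil} applies to $f_{ij}$ for $i,j<a$. Together with \eqref{comm}, it gives $\ell(QL)=0$ whenever $Q$ has degree less than $a$ in each variable. Taking $Q=x^iy^j\operatorname{adj}L$ with $i,j\le k$, we obtain
\[
\alpha\big((x^iy^jp)(T,T^*)f\big)=0.
\]
Let $h=p(T,T^*)f$. By Lemma \ref{deep}, $h=\Pi f$. By \eqref{mult}, the vector $(x^iy^jp)(T,T^*)f$ equals $h_{ij}$, and it lies in $\cD$ because $f\in\cD_a$. We have proved that
\begin{equation}\label{hij}
h_{ij}\in\cD\cap\ker\alpha\qquad(0\le i,j\le k,\ \ h\in\Pi\cL_{a+d}).
\end{equation}

We claim that, for these $i,j$ and all these $h$,
\[
h_{ij}=\Phi^i\Phi^{*j}h\quad\text{and}\quad h_{ij}\in\ker B.
\]
Use induction on $i+j$. The equality is trivial for $(0,0)$. Otherwise it follows from the claim for $(i-1,j)$ or, if $i=0$, for $(0,j-1)$. The space $\Pi\cL_{a+d}$ is shift-invariant, so the equality also holds for $z^lh$. Hence \eqref{hij} gives
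\[
\alpha(z^lh_{ij})=\alpha\big((z^lh)_{ij}\big)=0\qquad(l\ge0).
\]
This says that $Ah_{ij}=0$. By \eqref{eq}, $Bh_{ij}=0$, and the claim is proved.

Taking $i=k$, we see that $\Phi^{*j}\Phi^kh\in\cL_1$ for $0\le j\le k$. That is, $\Phi^kh\in\cL_{k+1}$.
\end{proof}

\section{The structure of hyponormal block Toeplitz operators}

\subsection{The proof of Theorem \ref{T1}}
Take $\F=\C(z)$ if $\Phi$ is rational, and $\F=\cN$ otherwise. Choose an inner function $u\in\F$ such that $u\Phi$, all $uE_m$, and all $u\Phi^*E_m$ with $m$ tame are analytic. Put $\cL_M^m=\{f\in\cL_M:E_mf=f\}$. For tame $m$ we have
\begin{equation}\label{uL}
uE_m\cH\subset\cL_0^m,\qquad u\cL_M^m\subset\cL_{M+1}^m .
\end{equation}
In particular, each such $\cL_M^m$ is full in $E_m$.

Let $E'$ be the sum of the $E_m$ for which $m$ is tame and $\Pi E_m=0$. Put $E''=I-E'$.

\medskip
\emph{Step 1: the normal part.} Let
\[
\mathcal Y=\{f\in\cL_{n+2d}:E'f=f\}.
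\]
By \eqref{uL}, $u^{n+2d+1}E'\cH\subset\mathcal Y$. If $f\in\mathcal Y$, then Lemma \ref{deep} gives $f\in\cD_{n+d}$ and
\[
p(T,T^*)f=\Pi f=0,\qquad p^\#(T,T^*)f=\Pi^*f=0.
\]
Let $\cR$ be the closed span of all $f_{ij}$ with $f\in\mathcal Y$. By Lemma \ref{normal}, $\cR$ reduces $T$, it lies in $\cD$, and $p(T,T^*)$ vanishes on it. So $N=T|_\cR$ is normal, with spectrum in $\{\lambda:p(\lambda,\bar\lambda)=0\}$. This proves (a).

\medskip
\emph{Step 2: the remaining factors.} Let $E_m\le E''$. We show that $m\in H^\infty[x]$, and that there is an inner function $\omega_m\in\F$ with
\begin{equation}\label{perp}
\omega_mE_m\cH\subset\cH\ominus\cR .
\end{equation}

Suppose first that $m$ is not tame. By Lemma \ref{tame}, $\Phi E_m=GE_m$. So $\Phi$ leaves invariant the subspace $\cL_0^m$, which is full in $E_m$. Lemma \ref{int}, with $F=E_m$, gives $m\in H^\infty[x]$. Lemma \ref{tame} also gives $E_m\cR=0$, so \eqref{perp} holds with $\omega_m=u$.

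Suppose next that $m$ is tame. Then $\Pi E_m$ is a nonzero element of the field $\F[\Phi]E_m$. Put $F=u^{n+d}\Pi E_m$. By Proposition \ref{key} and \eqref{uL},
\[
\Phi^kF\cL^m_{k+n+d}\subset u^{n+d}\cL^m_{k+1}\subset\cL^m_{k+n+d}\qquad(k\ge0).
\]
Again Lemma \ref{int} gives $m\in H^\infty[x]$.

To obtain \eqref{perp} in this case, let $W$ be the inverse of $\Pi E_m$ in $\F[\Phi]E_m$. Choose a nonzero $\Delta\in H^\infty\cap\F$ with $\Delta W\in H^\infty(\M_n)$. For $g\in\cH$, the vector $f=u^n\Delta Wg$ lies in $\cL_n^m$. Hence
\[
u^n\Delta E_mg=\Pi f=p(T,T^*)f .
\]
This vector is orthogonal to $\cR$, because $\cR$ reduces $p(T,T^*)$ and is annihilated by it. Multiplication by the outer factor of $\Delta$ has dense range in $\cH$. So \eqref{perp} holds with $\omega_m$ equal to $u^n$ times the inner factor of $\Delta$.

\medskip
\emph{Step 3: the analytic part.} Let
\[
\cZ=\{f\in\cH:\ E''f=f,\ \ z^l\Phi^kf\in\cH\ominus\cR\ \text{ for all }k,l\ge0\}.
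\]
This subspace is closed, and it is invariant under multiplication by $z$ and by $\Phi$. For $E_m\le E''$ and $g\in\cH$, \eqref{div} gives
\[
z^l\Phi^k\,\omega_mu^nE_mg=\omega_mE_m\sum_{j<n}z^lc_{kj}u^n\Phi^jg\in\omega_mE_m\cH .
\]
By \eqref{perp}, it follows that $\omega_mu^nE_m\cH\subset\cZ$.

Put $\theta=u^{n+2d+1}\prod_{E_m\le E''}\omega_m$. Then
\[
\theta E'\cH\subset\mathcal Y\subset\cR,\qquad\theta E''\cH\subset\cZ .
\]
So $\cZ$ is full in $E''$, and $\cZ=\Theta H^2(\C^r)$ with $\Theta\Theta^*=E''$. By \eqref{BLH}, $\Psi=\Theta^*\Phi\Theta$ is analytic and $\Phi\Theta=\Theta\Psi$. It is normal-valued because $E''$ commutes with $\Phi$. This proves (b) and (c), and \eqref{form} follows.

If $\Phi$ is rational, then $\theta$ is a finite Blaschke product. Write $\mathcal Y=\Theta'H^2(\C^{n-r})$ with $\Theta'$ inner. The square inner function $[\Theta'\ \ \Theta]$ is a left divisor of $\theta I_n$, so it is rational. Hence $\Theta$ and $\Psi$ are rational. \qed

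\begin{corollary}\label{rat}
Let $\Phi\in L^\infty(\M_n)$ be rational, and suppose that $T_\Phi$ satisfies {\rm(H)}. Then $T_\Phi$ is normal if and only if every monic irreducible factor of $\det(xI-\Phi)$ over $\C(z)$ that lies in $H^\infty[x]$ has constant coefficients.
\end{corollary}

\begin{proof}
Suppose that $T$ is normal and $m\in H^\infty[x]$. By \eqref{div}, the subspace
\[
\{f:\ E_mf=f,\ \ \Phi^kf\in\cH\text{ for all }k\ge0\}
\]
is full in $E_m$. It is invariant for $\Phi$, and also for $\Phi^*$, because $\ker A=\ker B$. Write it as the range of an inner function $\Theta_m$. By \eqref{BLH}, both $\Theta_m^*\Phi\Theta_m$ and its adjoint are analytic, so this function is constant. Its characteristic polynomial is $m^{e_m}$. Hence $m$ has constant coefficients.

Conversely, assume the condition on the factors. By Step 2 above, the characteristic polynomial of $\Psi$ has constant coefficients. Then $\Psi^*$ is a fixed polynomial in $\Psi$, so $\Psi$ is a constant normal matrix. Thus $\Theta H^2(\C^r)$ is spanned by eigenvectors of $T$. Since $T$ is hyponormal, each eigenvector spans a reducing subspace. So $T$ is the direct sum of a normal operator and a hyponormal operator on the finite-dimensional space $\mathcal X$. The latter is normal, because its self-commutator is positive with trace zero.
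\end{proof}

\subsection{The proof of Theorem \ref{T2}}
Let $\vartheta$ be a nonconstant scalar inner factor of $\Omega$, so that $\ker A\subset\vartheta\cH$. Put $M=n+2d$.

\medskip
\emph{Step 1: $\cL_M\subset\cR$.} Suppose that $\Phi^kf\in\cH$ for all $k\ge0$. Then every $\Phi^kf$ lies in $\ker A\subset\vartheta\cH$, so $\bar\vartheta f$ has the same property as $f$. Iterating, we get $f\in\bigcap_l\vartheta^l\cH=\{0\}$. In the proof of Theorem \ref{T1} we therefore have $\cZ=\{0\}$ and $E'=I$. Hence $\cL_M=\mathcal Y\subset\cR$.

\medskip
\emph{Step 2: inverting the symbol.} Call $h\in H^\infty$ \emph{prime to $\vartheta$} if no nonconstant inner function divides both $h$ and $\vartheta$. Such functions are nonzero, and they are closed under products. Let
\[
\cO=\{g/h:\ g,h\in H^\infty,\ h\text{ prime to }\vartheta\}.
\]
In this ring, $\vartheta$ is not a unit, while every element of $1+\vartheta\cO$ is a unit.

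We check that $\det\Phi_1$ is prime to $\vartheta$ (cf.\ \cite[Chapter 4]{CHL19}). By right coprimeness, there are matrix polynomials $X_j,X_j'$ such that
\[
Z_j=\widetilde\Phi_1X_j+\widetilde\Omega X_j'\to I\quad\text{in }H^2(\M_n).
\]
By H\"older's inequality, $\det Z_j\to1$ in $H^{2/n}$. If an inner function $\omega$ divides $\vartheta$ and $\det\Phi_1$, then every $\det Z_j$ lies in the closed subspace $\widetilde\omega H^{2/n}$. So $\omega$ is constant.

It follows that $\Phi^{-1}=\Omega\Phi_1^{-1}\in\vartheta\,\M_n(\cO)$. Hence $I-G\Phi^{-1}$ is invertible in $\M_n(\cO)$. From $K\Phi^*=(I-G\Phi^{-1})\Phi$ we obtain
\[
(\Phi^*)^{-1}=\Phi^{-1}(I-G\Phi^{-1})^{-1}K\in\M_n(\cO).
\]
Choose $h$ prime to $\vartheta$ such that $Y=h(\Phi^*)^{-1}\in H^\infty(\M_n)$. For $g\in\cH$ we have $Y^Mg\in\cL_M\subset\cR$ and $T^{*M}Y^Mg=h^Mg$. Therefore
\[
h^M\cH\subset\cR\subset\cD .
\]

\emph{Step 3: $K$ is constant.} Let $f\in h^M\cH$. Both $f$ and $zf$ lie in $\cD$, so
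\[
\|Af\|^2-\|A(zf)\|^2=\|Bf\|^2-\|B(zf)\|^2 .
\]
The left side is $\|\alpha(f)\|^2$. By \eqref{eq}, the right side is $\|K(0)^*\alpha(f)\|^2$. Hence the positive matrix $Q=I-K(0)K(0)^*$ annihilates $\alpha(f)$.

Taking $f=z^lh^Mv$ with $l\ge0$ and $v\in\C^n$, we find that $h^MQ\Phi$ is analytic. Thus
\[
Q=h^{-M}(h^MQ\Phi)\Phi^{-1}\in\vartheta\,\M_n(\cO).
\]
Since $Q$ is constant and $\vartheta$ is not a unit, $Q=0$. So $K(0)$ is unitary, and $K$ is constant by the maximum principle. Then $A=KB$ and $C=0$. \qed

\section{Subnormality of block Toeplitz operators}

This section proves the three parts of Theorem \ref{T3}. In each part $T=T_\Phi$, and $A$, $B$, $C$ are the Hankel operators and the self-commutator attached to the symbol under discussion.

\subsection{The proof of Theorem \ref{T3}(a)}
Let $e$ be the constant function $(0,1)^t$. The symbol is unitary-valued, and a direct computation gives
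\[
I-T^*T=A^*A=\tfrac12\langle\,\cdot\,,e\rangle e,\qquad T^*e=0 .
\]
So $T^je\perp e$ and $T^*T^{j+1}e=T^je$ for $j\ge1$, while $T^*Te=\frac12e$. It follows that the vectors $T^je$ are orthogonal and span a reducing subspace. On this subspace $T$ is the weighted shift with weights $1/\sqrt2,1,1,\dots$. This shift is multiplication by $z$ on the closure of the polynomials in $L^2(\mu)$, where $\mu$ is the average of the unit mass at $0$ and normalized arc length. On the orthogonal complement, $T$ is an isometry. Hence $T$ is subnormal.

Suppose that $T\cong N\oplus T_\Psi$ with $N$ normal and $\Psi$ analytic. Then $I-T_\Psi^*T_\Psi=T_{I-\Psi^*\Psi}$ is a compact Toeplitz operator, so it is zero. Hence $e$, which spans the range of $I-T^*T$, belongs to the normal summand. This is impossible, because $\|Te\|=1/\sqrt2$ and $T^*e=0$. \qed

\subsection{The proof of Theorem \ref{T3}(b)}
Subnormal operators of finite type can be modified by adding point masses to the norm \cite{Ya}. We subtract a small mass instead.

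Fix $0<a<1$ and put $\delta=a^{4k}$. Define $c>0$ and $0\le w<1$ by
\[
c^2=\frac{1-a^2}{1-\delta},\qquad 1-w^2=\frac{1-a^4}{1-\delta}.
\]
Let $\varphi=(z-a)(1-az)$ and $b_\lambda=(z-\lambda)/(1-\lambda z)$. Identify $L^2$ with $L^2(\C^2)$ by $f_0(z^2)+zf_1(z^2)\leftrightarrow(f_0,f_1)^t$. Then $H^2$ corresponds to $H^2(\C^2)$, and multiplication by $\varphi$ becomes multiplication by
\[
\Psi=\begin{pmatrix}-a(1+z)&(1+a^2)z\\1+a^2&-a(1+z)\end{pmatrix}.
\]
Let $P_0$ be the orthogonal projection of $\C^2$ onto the span of $(a,1)^t$. Define
\[
\Theta=b_wP_0+(I-P_0),\qquad\Phi=\Theta\Psi\Theta^*.
\]
Then $\Phi$ is rational, and $T_\Phi$ is unitarily equivalent to the compression $S$ of multiplication by $\Psi$ to
\[
\Theta^*H^2(\C^2)=H^2(\C^2)\oplus\C v,\qquad v=\frac c{z-w}\binom a1,\quad\|v\|=1 .
\]
We compute
\[
\Psi v=c\binom1{-a}+\frac{c(w-a^2)}{z-w}\binom1{-a}.
\]
The last term is orthogonal to $H^2(\C^2)\oplus\C v$. In scalar notation, we thus have $Sf=\varphi f$ for $f\in H^2$, and $Sv=c(1-az)$.

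Define a bijection of $H^2\oplus\C v$ onto $H^2$ by
\[
f+tv\longmapsto F=b_af+\frac{tc}{1-az}.
\]
It carries $S$ to multiplication by $\varphi$, and
\[
\|f\|^2+|t|^2=\|F\|^2-\delta(1-a^2)|F(a)|^2 .
\]
So $T_\Phi$ is unitarily equivalent to multiplication by $\varphi$ on $H^2$ with the norm given by the right side.

We have $\varphi(a)=0$, and $\overline\varphi=\varphi/z^2$ on the circle. Hence the form \eqref{BH} of order $l$ equals
\[
\Big\|\sum_{j=0}^l\overline\varphi^{\,j}f_j\Big\|^2-\delta(1-a^2)|f_0(a)|^2=\|g\|^2-\delta a^{-4l}(1-a^2)|g(a)|^2,
\]
where $g=\sum_{j=0}^lz^{2l-2j}\varphi^jf_j$. The polynomials $z^{2l}$ and $\varphi^l$ are coprime, so $g$ ranges over all of $H^2$. The inequality $(1-a^2)|g(a)|^2\le\|g\|^2$ is sharp. Therefore $T_\Phi$ is $l$-hyponormal exactly when $\delta\le a^{4l}$, that is, when $l\le k$. \qed

\subsection{The proof of Theorem \ref{T3}(c)}
Let $\eta>0$ be small. We write $o(1)$ for a number, or an operator on $\ell^2$, whose size tends to $0$ with $\eta$, uniformly in all indices. Congruences are taken modulo $3$. Let $\sigma(j)=0,1,-1$ for $j\equiv0,1,2$, respectively.

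\medskip
\emph{Step 1: the symbol.} Given $\rho=(\rho_l)_{l\ge0}$ with $\eta/2\le\rho_l\le2\eta$, put $\tau_0=1$ and $\tau_{l+1}=\rho_l\tau_l$. For $l\ne j$, let
\[
g_{lj}=\log\frac{\tau_l+\tau_j}{|\tau_l-\tau_j|}=O\big((2\eta)^{|l-j|}\big).
\]
Note that $\rho_l=\tanh(g_{l,l+1}/2)$. Put $\kappa_l=2\eta^{1+l/4}$ and consider the map
\[
\rho\longmapsto\bigg(\tanh\Big(\frac12\sum_{l\le i}\kappa_l-\frac12\sum_{\substack{l\le i<j\\ j\ge l+2}}\sigma(j-l)g_{lj}\Big)\bigg)_{i\ge0}.
\]
It is continuous in the product topology, and each coordinate is $\eta(1+o(1))$. By the Schauder-Tychonoff theorem it has a fixed point in $[\eta/2,2\eta]^{\mathbb N}$, which we use from now on. Thus $\rho_l=\eta(1+o(1))$ and
\[
\sum_{l\le i<j}\sigma(j-l)g_{lj}=\sum_{l\le i}\kappa_l\qquad(i\ge0).
\]
Since $\sigma$ is odd, taking differences gives
\begin{equation}\label{flux}
\sum_{j\ne l}\sigma(j-l)g_{lj}=\kappa_l\qquad(l\ge0).
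\end{equation}

Put $\zeta_l=(1-\tau_l)/(1+\tau_l)$ and define the Blaschke products
\[
\theta_i=\prod_{j\equiv i}\frac{\zeta_j-z}{1-\zeta_jz}.
\]
Let $\epsilon_i$, $i\in\mathbb Z/3$, be the standard basis of $\C^3$, and let $\Lambda\epsilon_i=\epsilon_{i+1}$. Define
\[
\Theta=\operatorname{diag}(\theta_0,\theta_1,\theta_2),\qquad\Phi=\Theta\Lambda\Theta^*.
\]
Then $\Phi$ is unitary-valued and of bounded type, and $\Phi^3=I$. The subspace $\Theta\cH$ is invariant under $\Phi$ and $\Phi^*$. So it reduces $T$, and $T$ is unitary on it. It remains to study $T$ on $\mathcal K=\cH\ominus\Theta\cH$.

\medskip
\emph{Step 2: matrices.} Put $e_l=\sqrt{1-\zeta_l^2}/(z-\zeta_l)$. The unit vectors $f_l=\theta_le_l\epsilon_l$ span a dense subspace of $\mathcal K$. Their Gram matrix $\Gamma$ is given by
\[
\Gamma_{lj}=\frac{2\sqrt{\tau_l\tau_j}}{\tau_l+\tau_j}\quad(l\equiv j),\qquad\Gamma_{lj}=0\quad(l\not\equiv j).
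\]
Its nonzero off-diagonal entries have $|l-j|\ge3$ and are at most $2(2\eta)^{|l-j|/2}$. Hence
\begin{equation}\label{schur}
\sup_l\sum_{j\ne l}\Gamma_{lj}\,\eta^{-|l-j|/8}=O(\eta^{9/8}).
\end{equation}
By Schur's test, $\Gamma=I+o(1)$. So the map $V:\ell^2\to\mathcal K$ that sends the $l$th basis vector to $f_l$ is invertible. It satisfies $V^*V=\Gamma$ and $V\Gamma^{-1}V^*=I_{\mathcal K}$.

We have $Af_l=s_le_l\epsilon_{l+1}$ and $Bf_l=t_le_l\epsilon_{l-1}$, where
\[
s_l=\theta_{l+1}(\zeta_l)=\prod_{j\equiv l+1}\frac{\tau_l-\tau_j}{\tau_l+\tau_j},\qquad
t_l=\theta_{l-1}(\zeta_l)=\prod_{j\equiv l-1}\frac{\tau_l-\tau_j}{\tau_l+\tau_j}.
\]
Here $-\log|s_l|=2\eta(1+o(1))$, and $|s_l|=e^{-\kappa_l}|t_l|$ by \eqref{flux}. Passing from $l$ to $l+3$ changes the signs of both $s_l$ and $t_l$. So $s_ls_j=e^{-\kappa_l-\kappa_j}t_lt_j$ when $l\equiv j$. With $Y=T^*T=I-A^*A$, we obtain
\begin{align*}
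\widehat Y:=V^*YV&=\big((1-s_ls_j)\Gamma_{lj}\big),\\
\widehat C:=V^*CV&=\big(t_lt_j(1-e^{-\kappa_l-\kappa_j})\Gamma_{lj}\big).
\end{align*}

Let $D=\operatorname{diag}(D_l)$ with $D_l=\eta^{l/8}$, so that $\kappa_l=2\eta D_l^2$. The diagonal entries of $\widehat Y$ are $4\eta(1+o(1))$, and those of $\widehat C$ are $4\eta D_l^2(1+o(1))$. Off the diagonal,
\[
|\widehat Y_{lj}|\le2\Gamma_{lj},\qquad|\widehat C_{lj}|\le4\eta D_lD_j\,\eta^{-|l-j|/8}\,\Gamma_{lj}.
\]
By \eqref{schur} and Schur's test,
\[
\Gamma D=D\Gamma_1,\qquad\widehat YD=4\eta DY_1,\qquad\widehat C=4\eta DC_1D,
\]
where each of $\Gamma_1,Y_1,C_1$ is $I+o(1)$. In particular, $\widehat C$ is positive and nonzero. So $T$ is hyponormal and not normal.

\medskip
\emph{Step 3: the square.} Put $X=TT^*=Y-C$. Since $X\le Y$,
\[
T^{*2}T^2=T^*YT\ge T^*XT=Y^2,\qquad T^2T^{*2}=TXT^*\le TYT^*=X^2 .
\]
It therefore suffices to show that $Y^2-X^2=YC+CY-C^2$ is positive on $\mathcal K$. We have
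\begin{align*}
V^*(Y^2-X^2)V&=\widehat Y\Gamma^{-1}\widehat C+\widehat C\Gamma^{-1}\widehat Y-\widehat C\Gamma^{-1}\widehat C\\
&=16\eta^2D\big(2\operatorname{Re}(Y_1\Gamma_1^{-1}C_1)-C_1D\Gamma^{-1}DC_1\big)D .
\end{align*}
The first term in the parentheses is $2I+o(1)$. The second has norm at most $1+o(1)$, because $\|D\|=1$. So this operator is positive for small $\eta$, and $T^2$ is hyponormal. \qed

\medskip
For this symbol $\det(xI-\Phi)=x^3-1$. Thus rationality cannot be dropped from Corollary \ref{rat}.

\end{document}
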